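\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\en}{\mathfrak e}
\newcommand{\dd}{\mathsf d}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cY}{\mathcal Y}
\newcommand{\jn}{\langle\nabla\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\title{The blow-up rate for semilinear wave equations with a superlinear perturbation in the time derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We perturb the semilinear wave equation with subconformal or conformal power by a term $g(u_t)$ that grows faster than linearly. Using a Lyapunov functional in similarity variables, we prove the ODE blow-up rate at non-characteristic points under an Osgood condition on $g$, together with a one-sided bound on $g'$ or additional regularity. For $g(v)=v\ell(|v|)$ with $\ell$ slowly varying, we find the exact thresholds. The ODE bound holds for all finite energy solutions if and only if $\ell$ is bounded, for all slightly more regular solutions if and only if $\ell(v)=o(\log v)$, and for all locally Lipschitz solutions in one dimension if and only if $\int^\infty dv/g(v)=\infty$. It fails for every power $g(v)=|v|^{r-1}v$, $r>1$, that is of lower order for the scaling.
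\end{abstract}

\section{Introduction}

We study the size of blow-up solutions of the equation
\begin{equation}\label{eq}
u_{tt}=\Delta u+|u|^{p-1}u+f(u)+g(u_t),\qquad x\in\R^N,
\end{equation}
where $1<p\le p_c=1+\frac4{N-1}$ (any $p>1$ if $N=1$). The functions $f$ and $g$ are locally Lipschitz and satisfy
\begin{align*}
(H_f)&\qquad f(u)=o(|u|^p)\ \text{ as }|u|\to\infty,\qquad |f'(u)|\le M(1+|u|^{p-1}),\\
(H_g)&\qquad |g(v)|\le(1+|v|)\,\ell(|v|),\qquad \int_1^\infty\frac{dv}{v\,\ell(v)}=\infty .
\end{align*}
Here $\ell:[0,\infty)\to[1,\infty)$ is continuous, nondecreasing and slowly varying, that is, $\ell(2v)/\ell(v)\to1$ at infinity. In particular $\ell(v)=o(v^\eta)$ for all $\eta>0$. We write $\Box=\partial_t^2-\Delta$, $\partial u=(\nabla u,u_t)$ and
\[
a=\frac2{p-1},\qquad \alpha=a-\frac{N-1}2\ge0,\qquad \en(u)=|\partial u|^2+|u|^{p+1},\qquad \tilde f(u)=|u|^{p-1}u+f(u).
\]
A \emph{solution} is a distributional solution such that, locally, $(u,u_t)\in C_t(H^1\times L^2)$ and $u_t^2\ell(|u_t|)\in L^1_{x,t}$. The last condition gives a meaning to the work $\iint g(u_t)u_t$. It is void when $\ell$ is bounded.

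A blow-up solution lives below the graph of a $1$-Lipschitz function $x\mapsto T(x)$, see Alinhac \cite{A}. All our statements are local near a point $(x_0,T_0)$, $T_0=T(x_0)$. The point $x_0$ is \emph{non-characteristic} if, for some $\delta_0\in(0,1)$ and $t_0<T_0$, $u$ is a solution in a neighborhood of
\begin{equation}\label{cone}
\{(x,t)\ne(x_0,T_0):\ t_0\le t\le T_0-\delta_0|x-x_0|\}.
\end{equation}
We say that \emph{the energy blows up at} $x_0$ if, for some $\delta\in(\delta_0,1)$,
\begin{equation}\label{bu}
\limsup_{t\to T_0}\int_{\delta|x-x_0|<T_0-t}\en(u(t))\,dx=\infty .
\end{equation}

For $f=g=0$, Merle and Zaag \cite{MZ1,MZ2,MZ3} showed that the growth of $u$ at a non-characteristic point is that of the solution $\kappa(T_0-t)^{-a}$ of $u''=u^p$. Hamza and Zaag extended this to \eqref{eq} when
\[
|f(u)|\le M(1+|u|^q),\quad q<p,\qquad\qquad |g(v)|\le M(1+|v|),
\]
in \cite{HZ1} for $p<p_c$ and in \cite{HZ2} for $p=p_c$. The condition on $f$ has since been weakened. Perturbations of size $|u|^p\log^{-b}(2+u^2)$ are treated in \cite{HS} ($p<p_c$, $b>1$) and \cite{H1} ($p=p_c$, $b>2$), and logarithmic modifications of the main term in \cite{HZ3,RZ,H2}. For $p>p_c$, see \cite{KSV,HZ4,DW}.

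In all these works the perturbation is at most linear in the derivatives. The reason is explained after Theorem 1.1 of \cite{HZ1}: a superlinear term produces norms of $\partial u$ that the energy does not control. On the other hand, scaling suggests that $|u_t|^r$ is negligible whenever $r<\frac{2p}{p+1}$. Our purpose is to go beyond linear growth and to find how far this is possible.

We shall work with regularizations of $u$, so we consider the forced equation
\begin{equation}\label{forced}
v_{tt}=\Delta v+\tilde f(v)+k(x,t).
\end{equation}
Given a vertex $(x_0,T_0)$, set $\tau=T_0-t$ and use the similarity variables of Antonini and Merle \cite{AM}:
\begin{equation}\label{sim}
y=\frac{x-x_0}\tau,\qquad s=-\log\tau,\qquad w=\tau^av,\qquad z=\tau^{a+1}v_t,\qquad G=\tau^{a+2}k.
\end{equation}
With $f_s(w)=e^{-aps}f(e^{as}w)$, equation \eqref{forced} becomes
\begin{equation}\label{B}
w_s+y\cdot\nabla w+aw=z,\qquad z_s+y\cdot\nabla z+(a+1)z=\Delta w+|w|^{p-1}w+f_s(w)+G.
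\end{equation}
Let $F_s(w)=\int_0^wf_s$ and $e=\frac12z^2+\frac12|\nabla w|^2-\frac{|w|^{p+1}}{p+1}-F_s(w)$. For $\beta\in(0,1)$ and weights $\phi,\psi,\omega$, we define
\[
H(s)=\int(e-\beta z\,y\cdot\nabla w)\phi\,dy+\int wz\psi\,dy,\qquad
\cN(s)=\int(z^2+|\nabla w|^2+|w|^{p+1})\omega\,dy,
\]
\[
\Sigma(s)=\int|G|(|z|+|\nabla w|+|w|)\omega\,dy.
\]
We denote by $B$ the unit ball of $\R^N$. Our basic tool is the following.

\begin{theo}[A Lyapunov functional for equation \eqref{B}]\label{T1}
Let $\beta\in(0,1)$. There are $C^1$ weights $\phi,\psi,\omega$ supported in $\{\beta|y|^2<1\}$, with $\omega\ge0$ and $\omega>0$ on $\overline B$, constants $\mu,C>0$ depending only on $N,p,\beta$, and $S_0\ge0$ depending also on $f$, such that for every $C^2$ solution of \eqref{forced} and $s\ge S_0$,
\begin{equation}\label{lyap}
|H|\le C(1+\cN),\qquad \frac{dH}{ds}\le-\mu(|H|+\cN)+C+C\Sigma .
\end{equation}
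\end{theo}

\noindent\textbf{Remark.} If $|k|\le M(1+|v_t|)$, it follows that $\max(H,C')$ is nonincreasing for large $s$ and a suitable $C'$. The functional is modeled on those of \cite{AM,HZ1}, which correspond to $\beta=1$. Taking $\beta<1$ makes the dissipation control all of $\cN$.

\medskip
Our main result holds under any one of the following assumptions.
\begin{itemize}
\item[(A)] $\ell$ is constant, or $g'\le M$ almost everywhere.
\item[(B)] $\max(g'(v),0)=o(\log|v|)$ as $|v|\to\infty$, and $(u,u_t)$ is locally bounded in $H^{1+\sigma}\times H^\sigma$, where $\sigma>0$ may depend on the compact set.
\item[(C)] $N=1$ and $u$ is locally Lipschitz.
\end{itemize}

\begin{theo}[Blow-up rate for equation \eqref{eq}]\label{T2}
Assume $(H_f)$, $(H_g)$ and one of {\rm(A), (B), (C)}. Let $x_0$ be a non-characteristic point of a solution $u$ of \eqref{eq}. There are $\eps_0=\eps_0(N,p)>0$, $C_0=C_0(N,p,\delta_0)$, and $\widehat s$ depending on $u$, such that the following holds. For the lower bounds we assume \eqref{bu}.

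i) If $w$ is defined by \eqref{sim} with $v=u$, then for all $s\ge\widehat s$,
\[
\eps_0\le\|w(s)\|_{H^1(B)}+\|w_s(s)\|_{L^2(B)}\le C_0 .
\]

ii) For $0<\tau=T_0-t\le e^{-\widehat s}$,
\[
\eps_0\le\tau^{a-\frac N2}\|u(t)\|_{L^2(B(x_0,\tau))}+\tau^{a+1-\frac N2}\|\partial u(t)\|_{L^2(B(x_0,\tau))}\le C_0 .
\]
\end{theo}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item Constant $\ell$ is the hypothesis on $g$ in \cite{HZ1,HZ2}. Case (A) also allows a damping that behaves like $-u_t\log|u_t|\log\log|u_t|$, for finite energy solutions. Case (B) allows $\pm u_t\log^b(e+|u_t|)$ for $b<1$. In case (C) only the size of $g$ matters.
\item The constant $C_0$ does not depend on $u$, $f$ or $g$. The growth condition in $(H_f)$ is weaker than in \cite{HZ1,HZ2,HS,H1}, but we add the bound on $f'$ that is customary in the Cauchy theory.
\item Condition \eqref{bu} replaces well-posedness in $H^1\times L^2$, which we do not use. In case (C) it holds whenever $u$ cannot be continued past $(x_0,T_0)$. Indeed, if it fails, then $u$ is bounded in the cone of slope $\delta$. Integration along characteristics and $(H_g)$ bound $\partial u$ there, and local existence in $W^{1,\infty}\times L^\infty$ continues $u$.
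\end{enumerate}

We next show that the prediction from scaling is false. For $(x_0,T_0)=(0,0)$, put
\[
\cG(\tau)=\tau^{-N/2}\|\partial u(-\tau)\|_{L^2(B(0,\tau))}.
\]
The upper bound in Theorem \ref{T2} implies $\cG(\tau)=O(\tau^{-a-1})$.

\begin{theo}[Failure of the ODE rate]\label{T3}
Let $N\ge1$ and $f=0$. In each case below, \eqref{eq} has a bounded solution in $\{|x_1|-\eps<t<0\}$, for some $\eps>0$, with the stated properties. In particular the origin is non-characteristic.

i) Let $g(v)=|v|^{r-1}v$ with $1<r<\frac{2p}{p+1}$, so that $\frac1{r-1}>a+1$, and let $\frac12<\gamma<\frac1{r-1}$. There is a locally Lipschitz solution with $\cG(\tau)\ge c\tau^{-\gamma}$ for small $\tau$. If $N=1$, one can have $\cG(\tau)\asymp\tau^{-\gamma}$.

ii) Let $g(v)=v\ell(|v|)$, where $\ell\ge1$ is $C^1$ and nondecreasing, and $v\ell'(v)/\ell(v)\to0$. Let $\gamma>0$. If $\ell$ is unbounded, there is a solution with $\limsup_{\tau\to0}\tau^\gamma\cG(\tau)=\infty$. If $\ell(v)$ is not $o(\log v)$, it can be chosen with the regularity required in {\rm(B)}. If $\int_1^\infty dv/g(v)<\infty$, it can be chosen locally Lipschitz.
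\end{theo}

Theorems \ref{T2} and \ref{T3} together give three exact thresholds.

\begin{cor}
Let $f=0$ and let $g$ be as in Theorem \ref{T3} ii). The upper bound of Theorem \ref{T2} holds at all non-characteristic points
\begin{itemize}
\item of all solutions, if and only if $\ell$ is bounded;
\item of all solutions with the regularity in {\rm(B)}, if and only if $\ell(v)=o(\log v)$;
\item of all locally Lipschitz solutions, when $N=1$, if and only if $\int_1^\infty dv/g(v)=\infty$.
\end{itemize}
\end{cor}

\noindent\textbf{Remark.} We do not claim that the Osgood condition is necessary for dissipative $g$; the damping $-|u_t|^{r-1}u_t$ is not covered here. The solutions of Theorem \ref{T3} are not smooth, and we do not determine the threshold for $C^\infty$ solutions.

\medskip
The proof of Theorem \ref{T2} has three steps. First, since $g(u_t)$ need not be in $L^2$, we apply Theorem \ref{T1} to a mollification of $u$ at a scale which is a negative power of the energy $A$. This is in the spirit of the almost conservation laws of \cite{CKSTT}. After mollification, $g$ acts like a linear term with coefficient $\ell(A^K)$. Second, we derive a polynomial bound from the Osgood condition. Gronwall's lemma does not apply, because the blow-up criterion involves later times, so we slide a barrier instead. Third, the polynomial bound makes the perturbation small, and a covering argument of the kind introduced in \cite{MZ3} gives the rate. The plan of proving a rough bound before the sharp one comes from \cite{HZ2,HZ3}.

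Sections 2, 3 and 4 contain the proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3} respectively.

\section{A Lyapunov functional for equation \eqref{B}}

We first prove Theorem \ref{T1}, and then derive a blow-up criterion and two local estimates. In this section $v$ is a $C^2$ solution of \eqref{forced}, and $C$ depends only on $N,p,\beta$. By $(H_f)$, for any $\eta\in(0,1)$ we can choose $S_0$ so that
\begin{equation}\label{fs}
|F_s(w)|+|wf_s(w)|\le\eta|w|^{p+1}+\eta\qquad(s\ge S_0).
\end{equation}

\subsection{Existence of the functional}

Put $r=|y|$, $c=\frac12-\frac1{p+1}=\frac1{2a+2}$ and $\nu=\frac12(1-\beta)c$. Consider the quadratic form
\[
\mathcal Q_y(z,X)=(z-\beta y\cdot X)(z-r^{-2}y\cdot X)+\nu(|X|^2-z^2),\qquad (z,X)\in\R\times\R^N.
\]
It is positive definite when $\beta r^2=1$. Indeed, its determinant in the variables $(z,y\cdot X/r)$ is then $\nu(1-\beta-\nu)>0$. Fix $1<r_0<r_1<\beta^{-1/2}$ so that it is positive definite for $r_0\le r\le r_1$.

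Let $j\ge2a+3$ be an integer. Let $\chi(r)$ be nonincreasing, smooth on $[0,r_1)$, equal to $1$ on $[0,r_0]$, and equal to $(r_1-r)_+^j$ near $r_1$ and beyond. Set $\phi=(1-\beta r^2)^\alpha\chi$. Then $\nabla\phi=-my$, where
\[
m=m_1+m_2,\qquad m_1=\frac{2\alpha\beta\phi}{1-\beta r^2}\ge0,\qquad m_2=-(1-\beta r^2)^\alpha\frac{\chi'}r\ge0 .
\]
We define
\[
\omega=\phi+m_2r^2,\quad \tilde\omega=mr^2+(1+2\alpha)\phi,\quad
\psi_0=\beta\phi-\tfrac12\tilde\omega+\tfrac\beta2(mr^2-N\phi),\quad \psi=\psi_0+\nu\omega .
\]
Near $r_1$ we have $\omega\asymp(r_1-r)_+^{j-1}$, and $(j-1)c\ge1$. Hence
\begin{equation}\label{wts}
\omega\le\tilde\omega\le C\omega,\qquad|\psi|\le C\omega,\qquad|\nabla\psi|\le C\omega^{1-c}.
\end{equation}
We abbreviate $w_*=y\cdot\nabla w$, $W=|w|^{p+1}$ and $V=z^2-|\nabla w|^2+W$.

\begin{lem}\label{L21}
There is $c_0=c_0(N,p,\beta)>0$ such that, for $S_0$ large and $s\ge S_0$,
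\[
\frac d{ds}\int(e-\beta zw_*)\phi\,dy\le-c_0\cN-\int V\psi\,dy+C+C\Sigma .
\]
\end{lem}

\begin{proof}
Let $l=z^2-e$. The local energy and momentum identities read
\begin{align*}
(\partial_s+y\cdot\nabla+2a+2)\,e&=\dv(z\nabla w)+Gz,\\
(\partial_s+y\cdot\nabla+2a+2)(z\nabla w)&=\dv(\nabla w\otimes\nabla w)+\nabla l+G\nabla w .
\end{align*}
Multiply them by $\phi$ and $-\beta\phi y$, integrate, and use $2a+2-N=1+2\alpha$. The derivative in the lemma equals $-\int\mathcal D\,dy+\int G(z-\beta w_*)\phi\,dy$, where
\[
\mathcal D=\tilde\omega e-mzw_*-\beta(mr^2+2\alpha\phi)zw_*+\beta mw_*^2-\beta\phi|\nabla w|^2+\beta(mr^2-N\phi)l .
\]
Substitute
\[
e=z^2+cW-\tfrac12V-F_s,\qquad l=\tfrac12V-cW+F_s,\qquad|\nabla w|^2=z^2+W-V.
\]
Since $1-Nc=(1+2\alpha)c$, we obtain
\[
\mathcal D=(z-\beta w_*)\big((mr^2+2\alpha\phi)z-mw_*\big)+(1-\beta)\phi z^2+2\nu\tilde\omega W+\psi_0V+O(\omega|F_s|).
\]
The first product equals
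\[
\frac{2\alpha\phi}{1-\beta r^2}(z-\beta w_*)^2+m_2r^2(z-\beta w_*)(z-r^{-2}w_*).
\]
Also $2\nu\tilde\omega W\ge\nu\omega W+\nu\omega(|\nabla w|^2-z^2+V)$. Therefore
\[
\mathcal D\ge\phi\big((1-\beta-\nu)z^2+\nu|\nabla w|^2\big)+m_2r^2\mathcal Q_y(z,\nabla w)+\nu\omega W+\psi V-C\omega|F_s| .
\]
As $m_2$ is supported in $r_0\le r\le r_1$, the lemma follows from \eqref{fs} with $\eta$ small.
\end{proof}

\begin{lem}\label{L22}
For $S_0$ large and $s\ge S_0$,
\[
\frac d{ds}\int wz\psi\,dy\le\int V\psi\,dy+\frac{c_0}2\cN+C+C\Sigma .
\]
\end{lem}

\begin{proof}
We have $(\partial_s+y\cdot\nabla+2a+1)(wz)=V+wf_s(w)+\dv(w\nabla w)+Gw$. Hence the derivative equals
\[
\int(V+wf_s(w)+Gw)\psi\,dy+\int\big[(y\cdot\nabla\psi-2\alpha\psi)wz-w\nabla\psi\cdot\nabla w\big]dy .
\]
By \eqref{wts}, the last integrand is at most $C\omega^{\frac12+\frac1{p+1}}|w|(|z|+|\nabla w|)$. Young's inequality bounds this by $\frac{c_0}4\omega(z^2+|\nabla w|^2+W)+C$. We conclude with \eqref{fs}.
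\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The bound $|H|\le C(1+\cN)$ follows from \eqref{fs} and \eqref{wts}. Adding Lemmas \ref{L21} and \ref{L22} gives $H'\le-\frac{c_0}2\cN+C+C\Sigma$. These two facts imply \eqref{lyap} for $\mu$ small.
\end{proof}

\subsection{A blow-up criterion and two local estimates}

As in \cite{AM,HZ1}, a very negative value of $H$ forces a singularity. We state this in contrapositive form.

\begin{lem}\label{crit}
Let $s\ge S_0$. If $v$ is $C^2$ in the closed cone $\{\sqrt\beta|x-x_0|\le T_0-t\le e^{-s}\}$, vertex included, then $H(s)\ge-C-C\int_s^\infty\Sigma$.
\end{lem}

\begin{proof}
Under this assumption $H$ is bounded on $[s,\infty)$. By \eqref{lyap}, $(e^{-\mu s}H)'\le Ce^{-\mu s}(1+\Sigma)$. Integrate from $s$ to $\infty$.
\end{proof}

For a point $P=(x_P,t_P)$, $\rho>0$ and $\Lambda\ge3$, put $\tau=t_P+2\rho-t$ and
\[
Q=\{|x-x_P|<\rho,\ |t-t_P|<\rho\},\quad
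\Gamma=\{\sqrt\beta|x-x_P|\le\tau\le2\Lambda\rho\},\quad
\Gamma^-=\Gamma\cap\{\tau\ge\Lambda\rho\}.
\]
Thus $Q=Q(P,\rho)\subset\Gamma$. For a space-time set $S$, let $J_\rho(v,S)=\rho^{2\alpha}\iint_S\en(v)$.

\begin{pro}\label{P24}
If $v$ is $C^2$ on $\Gamma$ and $2\Lambda\rho\le e^{-S_0}$, then
\[
J_\rho(v,Q)\le C\Lambda^{2\alpha-\mu}J_\rho(v,\Gamma^-)+C+C_\Lambda\rho^{2\alpha}\iint_\Gamma|k|(\rho|\partial v|+|v|),
\]
where $C$ does not depend on $\Lambda$.
\end{pro}

\begin{proof}
Use similarity variables at the vertex of $\Gamma$. Let $e^{-s_0}\in[\Lambda\rho,2\Lambda\rho]$, $e^{-s_1}=3\rho$ and $e^{-s_2}=\rho$. By \eqref{lyap},
\[
H(s_1)\le C\Lambda^{-\mu}\cN(s_0)+C+C\int_{s_0}^\infty\Sigma,\qquad
\mu\int_{s_1}^{s_2}\cN\le H(s_1)-H(s_2)+C+C\int_{s_0}^\infty\Sigma .
\]
Bound $-H(s_2)$ by Lemma \ref{crit} and average over $s_0$. In the original variables,
\[
\int\cN ds=\iint\tau^{2\alpha}\en(v)\,\omega\,dx\,dt,\qquad
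\int\Sigma\,ds=\iint\tau^{2\alpha}|k|(\tau|\partial v|+|v|)\,\omega\,dx\,dt .
\]
Since $|y|\le1$ on $Q$, the result follows.
\end{proof}

The next estimate removes the time average. The use of a critical Gagliardo--Nirenberg inequality on small sets follows \cite{MZ2}.

\begin{pro}\label{P25}
Let $v$ be $C^2$ on $\overline Q$, with $\rho\le e^{-S_0}$. Then
\[
\rho^{1+2\alpha}\int_{B(x_P,\rho/4)}\en(v(t_P))\,dx\le\cM^C,\qquad\text{where }\ \cM=2+J_\rho(v,Q)+\rho^{1+2\alpha}\iint_Q|k||\partial v| .
\]
\end{pro}

\begin{proof}
By scaling and \eqref{fs}, we may assume that $P=0$, $\rho=1$, and that the potential is bounded by $C(1+|v|^{p+1})$. Let $\frac14\le R<R'\le\frac12$, and write $B_R=B(0,R)$. The energy identity with a cut-off gives
\begin{equation}\label{cut}
\int_{B_R}\en(v(0))\le C\int_{B_{(R+R')/2}}|v(0)|^{p+1}+\frac{C\cM}{R'-R}.
\end{equation}
If $N=1$, the integral on the right is at most $\cM^C$ by the trace theorem, and we are done. Let $N\ge2$.

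Let $n$ be a unit vector and let $\Theta$ be nondecreasing with values in $[0,1]$. Multiply \eqref{forced} by $\Theta(t-n\cdot x)(v_t+n\cdot\nabla v)$ and by a fixed cut-off equal to $1$ on $Q(0,\frac12)$. After integration by parts, the terms containing $\Theta'$ add up to $\Theta'(v_t+n\cdot\nabla v)^2$, and all the others are $O(\cM)$. Hence the integral of $(v_t+n\cdot\nabla v)^2$ over $Q(0,\frac12)\cap\{|t-n\cdot x-b|<r\}$ is at most $Cr\cM$, for all $b$ and $r$. Taking for $\pm n$ the coordinate vectors, we get
\[
\iint_{I\times(0,r)}|\partial v|^2\le Cr\cM\qquad\text{for every cube $I\subset B_{1/2}$ of side $r\le\tfrac12$}.
\]
Let $v_I$ be the mean of $v$ over $I\times(0,r)$, so that $v_I^2\le Cr^{-N-1}\cM$, and let $\varphi=v(0)-v_I$. The scale invariant trace inequality gives $\|\varphi\|^2_{L^{2N/(N-1)}(I)}\le Cr\cM$. By the Gagliardo--Nirenberg inequality,
\[
\int_I|\varphi|^{p_c+1}\le C\|\varphi\|_{L^{2N/(N-1)}(I)}^{p_c-1}\int_I(|\nabla\varphi|^2+r^{-2}\varphi^2).
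\]
As $p\le p_c$, it follows that
\[
\int_I|v(0)|^{p+1}\le C(r\cM)^{\frac{p_c-1}2}\int_I|\nabla v(0)|^2+(\cM/r)^C .
\]
Take $r$ to be a small multiple of $(R'-R)/\cM$, and sum over the cubes of a grid that meet $B_{(R+R')/2}$. Then \eqref{cut} becomes
\[
\int_{B_R}\en(v(0))\le\frac12\int_{B_{R'}}\en(v(0))+\Big(\frac{\cM}{R'-R}\Big)^C .
\]
Iterating from $R=\frac14$, along radii whose increments decrease geometrically with ratio close to $1$, proves the claim.
\end{proof}

\section{Boundedness of the solution in similarity variables}

Let $u$ be as in Theorem \ref{T2}. We take $x_0=0$ and increase $t_0$ so that the cone \eqref{cone} has diameter at most $\frac14$. We fix $\sqrt\beta=\frac12(1+\delta_0)$ and $t_1=\frac12(t_0+T_0)$, and set
\[
\dd(x,t)=T_0-t-\delta_0|x|,\qquad \cC_d=\{t\ge t_0,\ \dd\ge d\}.
\]
The section of a set $S$ at time $t$ is denoted by $S(t)$. For $d>0$, the quantities
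\[
I(d)=\iint_{\cC_d}\en(u),\qquad E(d)=\sup_t\int_{\cC_d(t)}\en(u),\qquad
E_\infty(d)=\begin{cases}\|\partial u\|_{L^\infty(\cC_d)}&\text{in case (C)},\\0&\text{otherwise}\end{cases}
\]
are finite and nonincreasing, and they vanish for $d\ge\frac12$. The part of the cone where $t$ stays away from $T_0$ is compact, so its contribution is bounded uniformly in $d$.

From now on $C$ depends only on $N,p,\delta_0$. The letter $K\ge1$ denotes constants and exponents that may also depend on $u,f,g,\ell$, but not on the points or the small parameters below.

\subsection{Regularization}

Let $[\,\cdot\,]_\eps$ denote convolution in $x$ with a standard nonnegative mollifier supported in $B(0,\eps)$. Then $v=[u]_\eps$ is a $C^2$ solution of \eqref{forced} with
\[
k=k_\eps+[g(u_t)]_\eps,\qquad k_\eps=[\tilde f(u)]_\eps-\tilde f(v).
\]

\begin{lem}\label{moll}
There are $\sigma,\kappa_0>0$ and $K$ with the following property. Let $0<h<d\le\frac12$ and $A\ge h^{-1}+E(d-h)+E_\infty(d-h)$.

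i) For $0<\eps\le h/8$, we have $\iint_{\cC_d}|k_\eps|(|\partial v|+|v|)\le\eps^\sigma A^K$.

ii) There is $\eps\le h/8$ such that this integral is at most $h$, and
\[
\sup_t\int_{\cC_d(t)}\en(u-v)\le K,\qquad\quad |[g(u_t)]_\eps|\le\ell(A^K)\big(2+[\,|u_t|\,]_\eps\big)\ \text{ on }\cC_d .
\]

iii) In case {\rm(B)}, $\sup_t\int_{\cC_d(t)}|u_t|^{2+2\kappa_0}\le A^K$.
\end{lem}

\begin{proof}
Since $A\ge2$, constant factors can be absorbed in $A^K$. For $|\zeta|\le1$ we write $D_\zeta\varphi=\varphi(\cdot+\zeta)-\varphi$, the translation being in $x$.

\emph{Step 1: localization.} For $t\ge t_0$, choose smooth cut-offs $\chi,\tilde\chi$ supported in $\cC_{d-h}$, with derivatives of order $i$ bounded by $Ch^{-i}$, such that $\chi=1$ near $\cC_{d-h/2}$ and $\tilde\chi=1$ on the support of $\chi$. The functions $U=\chi u$ and $\tilde u=\tilde\chi u$ have $H^1\times L^2$ norms at most $A^K$, and
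\[
(\Box+1)U=\Phi_1+\Phi_2,\qquad\Phi_1=\chi\tilde f(\tilde u),\qquad\Phi_2=\chi g(u_t)+\chi u+[\Box,\chi]u .
\]
Since $\ell$ grows more slowly than any power, for each small $\eta>0$ the norms of $\chi g(u_t)$ in $L^\infty L^{2-\eta}$ and of $\Phi_2$ in $L^\infty H^{-\eta}$ are at most $K_\eta A^K$. Let $Y$ solve $(\Box+1)Y=\Phi_1$ with zero data at $t_0$.

\emph{Step 2: smoothing.} We prove i) together with
\begin{equation}\label{Y}
\|(Y,Y_t)\|_{L^\infty(H^{1+2\sigma}\times H^{2\sigma})}\le A^K .
\end{equation}
If $N=1$, then $\|\Phi_1\|_{L^\infty H^1}\le A^K$ and $\|k_\eps\|_{L^2(\cC_d)}\le\eps A^K$, which gives both claims.

Let $N\ge2$, $q=\frac{2(N+1)}{N-1}$, and let $q'$ be the dual exponent. Below, $\|\cdot\|_q$ is a space-time norm. We use the following Strichartz estimate: if $(\Box+1)\varphi=\Phi+\Phi'$ on an interval of length at most $1$ starting at $t'$, then
\begin{multline}\label{Str}
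\|\varphi\|_q+\|\jn^{-1}\varphi_t\|_q+\|(\varphi,\varphi_t)\|_{L^\infty(H^{1/2}\times H^{-1/2})}\\
\le C\big(\|(\varphi,\varphi_t)(t')\|_{H^{1/2}\times H^{-1/2}}+\|\Phi\|_{q'}+\|\Phi'\|_{L^1H^{-1/2}}\big).
\end{multline}
See \cite{KT} and \cite[Lemma 2.1]{KSV}. The estimate holds for each propagator $e^{\pm it\jn}$, which accounts for the term $\jn^{-1}\varphi_t$.

By $(H_f)$,
\begin{equation}\label{diff}
|D_\zeta\Phi_1|\le K\mathcal V^{p-1}|D_\zeta U|+K|\zeta|h^{-1}\mathcal V^p,\qquad
\mathcal V=(1+|\tilde u|+|\tilde u(\cdot+\zeta)|)\mathbf 1_{|x|<2}.
\end{equation}
Since $p\le p_c$, both $pq'$ and $(p-1)\frac{N+1}2$ are at most $q$, which is below the Sobolev exponent. Thus $\|\mathcal V^p\|_{q'}+\|\mathcal V^{p-1}\|_{L^\infty L^m}\le A^K$ for some $m$ slightly larger than $\frac{N+1}2$.

Split the time interval into at most $A^K$ pieces on which $K\|\mathcal V^{p-1}\|_{(N+1)/2}$ is small. On each piece apply \eqref{Str} to $D_\zeta U$, whose data have norm at most $|\zeta|^{1/2}A^K$. As $\frac1{q'}=\frac1q+\frac2{N+1}$, the first term of \eqref{diff} is absorbed. Summing, we obtain
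\[
\|D_\zeta U\|_q\le K_\eta|\zeta|^{\frac12-\eta}A^K .
\]
Define $q_1\in(2,q)$ by $\frac1{q'}=\frac1{q_1}+\frac1m$. Interpolate with $\|D_\zeta U\|_2\le|\zeta|A^K$, take $\eta$ small, and use \eqref{diff} again. For some $\sigma\in(0,\frac16)$ this gives
\begin{equation}\label{besov}
\|D_\zeta U\|_{q_1}+\|D_\zeta\Phi_1\|_{q'}\le|\zeta|^{\frac12+3\sigma}A^K .
\end{equation}
Hence $\|\jn^{\frac12+2\sigma}\Phi_1\|_{q'}\le A^K$, and \eqref{Y} follows from \eqref{Str}. Applying \eqref{Str} to $\jn^{\frac12-\sigma}U$, we also get
\[
\|\partial[U]_\eps\|_q+\|[U]_\eps\|_q\le\eps^{-\frac12-\sigma}A^K .
\]
On $\cC_d$ we have $k_\eps=([\Phi_1]_\eps-\Phi_1)+(\tilde f(U)-\tilde f([U]_\eps))$. By \eqref{besov}, $\|k_\eps\|_{L^{q'}(\cC_d)}\le\eps^{\frac12+3\sigma}A^K$. H\"older's inequality gives i).

\emph{Step 3: translations in the energy norm.} Let $\Omega=\cC_{d-h/2}\cap\{t\le T_0-d\}$. Its sections are balls of radius at least $h/2$. Put
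\[
\Omega_\zeta(t)=\Omega(t)\cap(\Omega(t)-\zeta),\qquad b(t)=\int_{\Omega_\zeta(t)}|\partial D_\zeta u|^2 .
\]
Near $\Omega$ we have $\Box(u-Y)=g(u_t)+Y$. We apply the energy inequality to $D_\zeta(u-Y)$ in $\Omega_\zeta$, whose lateral boundary is spacelike.

To justify this, mollify in $x$ first. With $\Theta(\xi)=|\xi|(1+|\xi|)\ell(|\xi|)$, we have $|g(\xi)\xi'|\le\Theta(\xi)+\Theta(\xi')$. So the products of mollified translates of $g(u_t)$ and of $u_t$ are dominated by mollified translates of $\Theta(u_t)$, which converge in $L^1$. These products therefore converge in $L^1$.

By \eqref{Y}, $\|\partial D_\zeta Y\|_{H^\sigma}\le|\zeta|^\sigma A^K$. Since $H^\sigma$ embeds in the dual of $L^{2-\eta}$ for small $\eta$, all terms containing $Y$ are bounded by $|\zeta|^\sigma A^K$. We arrive at
\begin{equation}\label{b}
b(t)\le2b(t_0)+|\zeta|^\sigma A^K+4\int_{t_0}^t\int_{\Omega_\zeta(t')}D_\zeta\big(g(u_t)\big)\,D_\zeta u_t\,dx\,dt' .
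\end{equation}
If $g'\le M$, then $b(t_0)\le K$ and Gronwall's lemma give
\begin{equation}\label{tail}
b(t)\le K+|\zeta|^{\sigma/2}A^K .
\end{equation}

In case (B), decrease $\sigma$ so that $b(t_0)\le K|\zeta|^\sigma$. This depends only on the data on $\cC_0(t_0)$. Let $\kappa\in(0,1]$ be such that
\[
X=2+\sup_t\int_{\Omega(t)}|u_t|^{2+2\kappa}<\infty;
\]
some such $\kappa$ exists by (B). Let $L=(X/|\zeta|)^{1/\kappa}$. Where $|u_t|$ and $|u_t(\cdot+\zeta)|$ are both at most $L$, the integrand in \eqref{b} is at most $(\frac{\kappa\sigma}2\log L+K_\kappa)|D_\zeta u_t|^2$. The remaining set contributes at most $K_\kappa L^{-\kappa}X=K_\kappa|\zeta|$. Since $t-t_0\le\frac14$, Gronwall's lemma yields
\[
b(t)\le K_\kappa L^{\kappa\sigma/2}|\zeta|^\sigma A^K\le K_\kappa X^{1/4}|\zeta|^{\sigma/2}A^K .
\]
Thus $\|u_t(t)\|^2_{H^{\sigma/8}(\Omega(t))}\le K_\kappa X^{1/4}A^K$. By Sobolev embedding, $X$ is finite for the fixed exponent $\kappa_0=\sigma/(8N)$. Repeating the argument with $\kappa=\kappa_0$, we get $X\le X^{1/2}A^K$. This proves iii), and \eqref{tail} follows in case (B) too.

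\emph{Step 4: proof of ii).} If $\ell$ is constant, or in case (C), we have $|g(u_t)|\le\ell(A)(1+|u_t|)$ on $\cC_{d-h}$, and any sufficiently small $\eps$ works.

Otherwise take $\eps=A^{-K'}$ with $K'$ a large constant. The bound on the integral follows from i). The bound on $\en(u-v)$ follows from \eqref{tail} and from the fact that $p+1$ is Sobolev subcritical. Finally, for $L\ge1$,
\[
|g(\xi)|\le\ell(L)(1+|\xi|)+KL^{-1/2}\xi^2,\qquad\text{and}\qquad[u_t^2]_\eps\le C\eps^{-N}A\ \text{ on }\cC_d .
\]
Taking for $L$ a large power of $A$ gives the last bound.
\end{proof}

We can now transfer the estimates of Section 2 to $u$. Write $J(S)=J_\rho(u,S)$, and let $S^*$ be the $\rho$-neighborhood of $S$ in the $x$ variable. With $c_1=1-\delta_0/\sqrt\beta>0$ and $\tau=t_P+2\rho-t$, we have
\begin{equation}\label{geo}
\dd(P)-2\rho+c_1\tau\le\dd\le\dd(P)-2\rho+2\tau\qquad\text{on }\Gamma .
\end{equation}

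\begin{lem}\label{local}
For each $\Lambda\ge3$ there is $\rho_\Lambda>0$, depending on $u$, with the following property. Let $t_P\ge t_1$, $\rho\le\rho_\Lambda$ and $\dd(P)>3\rho$. Let $A\ge\rho^{-1}+(E+E_\infty)(\dd(P)-3\rho)$ and $\lambda\ge\ell(A^K)$. Then
\begin{align}
J(Q)&\le C\Lambda^{2\alpha-\mu}J(\Gamma^-)+C+C_\Lambda\rho\lambda\big(1+J(\Gamma^*)\big),\label{loc1}\\
\rho^{1+2\alpha}\int_{B(x_P,\rho/4)}\en(u(t_P))&\le\Big(C(1+\rho\lambda)\big(1+J(Q^*)\big)\Big)^C.\label{loc2}
\end{align}
\end{lem}

\begin{proof}
Take $v$ from Lemma \ref{moll} ii), with $d=\dd(P)-2\rho$ and $h=\rho$. By \eqref{geo}, $\Gamma\subset\cC_d$ if $\rho_\Lambda$ is small. We have $\rho^{-2}v^2\le|v|^{p+1}+\rho^{-2a-2}$, and $J_\rho(v,S)\le J(S^*)$ by Jensen's inequality. Hence
\[
\rho^{2\alpha}\iint_\Gamma|k|(\rho|\partial v|+|v|)\le\rho+C_\Lambda\rho\lambda\big(1+J(\Gamma^*)\big),
\]
and the same holds with $Q$ and $C$ in place of $\Gamma$ and $C_\Lambda$. Apply Propositions \ref{P24} and \ref{P25}. Replacing $v$ by $u$ costs a factor $C$ and an additive error $C_\Lambda K\rho$, which is at most $1$ for $\rho\le\rho_\Lambda$.
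\end{proof}

\subsection{A polynomial bound}

The next proposition is the only step that uses the Osgood condition.

\begin{pro}\label{poly}
For $d>0$, we have $I(d)+E(d)+E_\infty(d)\le Kd^{-K}$.
\end{pro}

\begin{proof}
\emph{Step 1: an inequality between three levels.} Take $\Lambda=20/c_1$ and $h=10\rho\le\min(h_0,d/2)$, with $h_0$ small. Let $A=\rho^{-1}+(E+E_\infty)(d-h)$, and suppose that $\ell(A^K)\le\lambda\le1/h$.

If $P\in\cC_{d-7\rho}$ and $t_P\ge t_1$, then $\Gamma^-\subset\cC_{d+h}$ and $\Gamma^*\subset\cC_{d-h}$ by \eqref{geo}. Integrate \eqref{loc1} over these $P$ and use Fubini's theorem. The region $t\le t_1+\rho$ contributes at most $K$ to $I$, so
\[
I(d-5\rho)\le K\mathcal R,\qquad\mathcal R=I(d+h)+h\lambda I(d-h)+h^{-K}.
\]
For $P\in\cC_d$ with $t_P\ge t_1$, we have $Q^*\subset\cC_{d-5\rho}$. So \eqref{loc2} and a covering give $E(d)\le(K\mathcal R)^{1/\theta}$ for some fixed $\theta\in(0,1)$.

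In case (C), \eqref{loc2} and Sobolev embedding give the same bound for $\sup_{\cC_d}|u|^p$, after decreasing $\theta$. A backward characteristic starting in $\cC_d$ stays in $\cC_d$, and reaches $\cC_{d+h}$ or $\{t=t_0\}$ within time $h/(1-\delta_0)$. Integrating the equations for $u_t\pm u_x$, we get
\[
E_\infty(d)\le KE_\infty(d+h)+Kh\lambda E_\infty(d)+(K\mathcal R)^{1/\theta}.
\]

Set $Z=2+I+E^\theta+E_\infty^\theta$. We have shown that there are constants $K_1,n_1\ge1$ such that
\begin{equation}\label{three}
Z(d)\le K_1\Big(Z(d+h)+(h\lambda)^\theta Z(d-h)+h^{-n_1}\Big),\qquad\lambda=\ell\big((Z(d-h)/h)^{n_1}\big),
\end{equation}
whenever $h\le\min(h_0,d/2)$ and $h\lambda\le1$. For $d_*>0$, the bounded function $Z(\cdot+d_*)$ also satisfies \eqref{three}. We may therefore assume that $Z$ is bounded, provided that our estimate does not depend on its supremum.

\emph{Step 2: a sliding barrier.} Fix $n\ge n_1$ and $\gamma$ with $(3/2)^n\ge8K_1$ and $e^{\gamma/2}\ge8K_1$. Let $L(X)=\ell(X^{(n+4)n_1})$. This function is slowly varying, and $\int^\infty\frac{dX}{XL(X)}=\infty$. We shall choose $b$ large, and then $X_*$ large. For $X_0\ge X_*$, the solution of
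\[
X'(d)=-bXL(X),\qquad X(2)=X_0,
\]
exists on all of $[0,2]$. It is continuous and increasing in $X_0$. Put $\Psi(d)=X(d)d^{-n}$, and let $X_0\ge X_*$ be the least value for which $Z\le\Psi$ on $(0,2]$. It suffices to prove that $X_0=X_*$.

Suppose that $X_0>X_*$. By minimality, there is $d$ with $Z(d)\ge\frac12\Psi(d)$. As $Z=2$ on $[\frac12,\infty)$ and $X_*$ is large, we have $d<1$. Write $X=X(d)$ and take
\[
h=\min\Big(\frac d2,\frac\gamma{bL(X)}\Big).
\]
Then $h\le h_0$ for $b$ large. For $X_*$ large, $L$ lies between $\frac12L(X)$ and $2L(X)$ on $[e^{-2\gamma}X,e^{2\gamma}X]$. For either value of $h$, it follows that
\[
\Psi(d+h)\le\frac{\Psi(d)}{8K_1},\qquad\Psi(d-h)\le2^ne^{2\gamma}\Psi(d).
\]
For $X_*$ large we also have $h^{-1}\le X^{1/(2n_1)}/d$. Hence $h^{-n_1}\le\Psi(d)/(8K_1)$ and $Z(d-h)/h\le X^3d^{-n-1}$. The last bound gives $\lambda\le L(\max(X,1/d))$, and so
\[
h\lambda\le\max\Big(\frac\gamma b,\ \sup_{\xi\ge X_*}\frac{L(\xi)}\xi\Big).
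\]
We choose $b$ and $X_*$ so that this forces $2^ne^{2\gamma}(h\lambda)^\theta\le1/(8K_1)$. Then \eqref{three} gives $Z(d)\le\frac38\Psi(d)$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

By \eqref{sim} and \eqref{B}, items i) and ii) are equivalent, up to a change of constants.

\medskip
\emph{The upper bound.} For each $P$, take $\rho=\dd(P)/4$ and set $\mathcal J(P)=J_\rho(u,Q(P,\rho))$. By Proposition \ref{poly}, $\mathcal J(P)\le K\dd(P)^{-n}$ for some $n$, and we may take $\lambda=\rho^{-1/2}$ in Lemma \ref{local} when $\rho$ is small.

By \eqref{geo}, $c_1\Lambda\rho\le\dd\le5\Lambda\rho$ on $\Gamma^-$. So $\Gamma^-$ is covered by $C$ cylinders $Q(P',\dd(P')/4)$ with $P'\in\Gamma^-$, and $\Lambda^{2\alpha}J(\Gamma^-)\le C\sup_{\Gamma^-}\mathcal J$. Similarly $\dd\ge\rho$ on $\Gamma^*$, and $J(\Gamma^*)\le C_\Lambda\sup_{\Gamma^*}\mathcal J$.

Let $\eta=4^{-n}/2$. Take $\Lambda$ large and then $\rho$ small in \eqref{loc1}. For $t_P\ge t_1$ and $\dd(P)$ small, we obtain
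\begin{equation}\label{it}
\mathcal J(P)\le C+\eta\sup\big\{\mathcal J(P'):\ |P'-P|\le K\dd(P),\ \dd(P')\ge\dd(P)/4\big\}.
\end{equation}
Let $\bar{\mathcal J}(d)$ be the supremum of $\mathcal J$ on $\cC_d\cap\{t\ge t_1\}$. Points with $\dd(P)$ not small, or with $t_{P'}<t_1$, contribute at most $K$. So \eqref{it} gives $\bar{\mathcal J}(d)\le K+\eta\bar{\mathcal J}(d/4)$. After $i$ iterations,
\[
\bar{\mathcal J}(d)\le2K+K2^{-i}d^{-n},
\]
and hence $\bar{\mathcal J}$ is bounded. Taking the upper limit in \eqref{it} as $P\to(0,T_0)$, we find $\limsup\mathcal J(P)\le2C$.

By the same covering, $J(Q^*)\le C$ for $P$ near the vertex, so the right side of \eqref{loc2} is at most $C$. On $B(0,\tau)\times\{T_0-\tau\}$ we have $(1-\delta_0)\tau\le\dd\le\tau$. This ball is therefore covered by $C$ of the balls in \eqref{loc2}, and
\[
\tau^{1+2\alpha}\int_{B(0,\tau)}\en(u(T_0-\tau))\,dx\le C
\]
for small $\tau$. Since $1+2\alpha=2a+2-N$, H\"older's inequality gives the upper bound.

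\medskip
\emph{The lower bound.} Let $\delta$ be as in \eqref{bu}. In the cone of slope $\delta$ we have $\dd\ge(1-\delta_0/\delta)\tau$, where $\tau=T_0-t$. For $\tau$ small and any measurable subset $S$ of a section of that cone,
\begin{equation}\label{work}
\int_Sg(u_t)u_t\,dx\le1+\tau^{-1/2}\int_S(1+u_t^2)\,dx .
\end{equation}
In case (A) this follows from $g(\xi)\xi\le K(1+\xi^2)$, and in case (C) from Proposition \ref{poly}. In case (B), split $S$ at $|u_t|=\tau^{-K}$ and use Proposition \ref{poly} with Lemma \ref{moll} iii).

Suppose that the lower bound fails at a time $t_2$ close to $T_0$. Translate and rescale so that $t_2=0$ and $T_0=1$. For some $R\in(1,\min(2,1/\delta))$, the norm of $(u,u_t)(0)$ in $H^1\times L^2(B_R)$ is at most $C\eps_0$. In the rest of the proof $C$ depends only on $N$ and $p$.

For $0\le t<1$ and $x\in B_R$, put $\vartheta_t(x)=\min(t,R-|x|,1-\delta|x|)$. With $v=[u]_\eps$, let
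\[
V^t(x)=v(x,\vartheta_t(x)),\qquad
\cY(t)=\int_{B_R}\Big(|\nabla V^t|^2+(1-|\nabla\vartheta_t|^2)\,v_t(x,\vartheta_t(x))^2\Big)dx .
\]
The function $\cY$ is continuous, and it controls $\int|\partial v(t)|^2$ on the flat part $\{\vartheta_t=t\}$. Since $V^t=V^0$ on $\partial B_R$, we have $\|V^t\|^2_{H^1(B_R)}\le C(\cY(t)+\eps_0^2)$ for small $\eps$. If $\tilde F$ is the rescaled potential, the energy identity below the graph of $\vartheta_t$ reads
\[
\frac12\cY(t)-\int_{B_R}\tilde F(V^t)=\frac12\cY(0)-\int_{B_R}\tilde F(V^0)+\iint_{0<t'<\vartheta_t}kv_t .
\]

Fix $t_3<1$. As $\eps\to0$, $kv_t$ converges to the rescaled $g(u_t)u_t$ in $L^1$ below the graph of $\vartheta_{t_3}$. This follows from Lemma \ref{moll} i) and the domination argument in Step 3 of its proof. After rescaling, the right side of \eqref{work} is $o(1)(1-t)^{-1/2}(1+\int_Su_t^2)$, where $o(1)\to0$ as $t_2\to T_0$. Using \eqref{fs} and Sobolev embedding, we get, for $t_2$ close to $T_0$ and then $\eps$ small,
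\[
\cY(t)\le C\eps_0^2+C\cY(t)^{\frac{p+1}2}+\frac12\sup_{[0,t]}\cY,\qquad0\le t\le t_3 .
\]
If $\eps_0(N,p)$ is small, continuity gives $\cY\le C\eps_0^2$ on $[0,t_3]$. Let $\eps\to0$, and then $t_3\to1$. For $t$ near $1$, the flat part is the ball $\{\delta|x|\le1-t\}$. So $\int\en(u(t))$ over this ball stays bounded, which contradicts \eqref{bu}. \qed

\section{Failure of the ODE rate}

We prove Theorem \ref{T3}. Our solutions depend only on $x=x_1$ and $t$. They stay bounded while $u_t+u_x$ blows up along a characteristic. This mechanism is classical for derivative nonlinearities, see \cite{A}; an Osgood integral also governs it in \cite{Ka}. Here we prescribe the profile at the blow-up time.

Let $g$ be odd, $C^1$ and nondecreasing. Put $\xi=t+x$, $\eta=t-x$ and
\[
\Pi=\{\xi>-\eps,\ \eta>-\eps,\ t<0\}.
\]
Given a Borel function $\varphi$ supported in $[-1,0]$, let $R^0(\xi,t)$ solve, for $t\le0$ and fixed $\xi$,
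\[
\partial_tR^0=g(R^0/2),\qquad R^0(\xi,0)=\varphi(\xi).
\]
Then $|R^0|$ is nondecreasing in $t$. Let $m(\xi)=\sup\{g'(v):|v|\le|\varphi(\xi)|+3\}$. Integrals $\int_{-\eps}^\xi\cdots d\xi'$ are taken at fixed $\eta$.

\begin{lem}\label{cons}
Assume that $m\in L^1_{loc}$, that $R^0(\cdot,t)\in L^2$ and $g(R^0(\cdot,t)/2)\in L^1$ for $t<0$, and that
\begin{equation}\label{canc}
\sup_\Pi\Big(\Big|\int_{-\eps}^\xi R^0\,d\xi'\Big|+\Big|\int_{-\eps}^\xi g(R^0/2)\,d\xi'\Big|\Big)\to0\qquad\text{as }\eps\to0 .
\end{equation}
Then, for small $\eps$, equation \eqref{eq} with $f=0$ has a distributional solution in $\Pi$, locally in $C_t(H^1\times L^2)$, such that
\[
|u|\le1,\qquad|u_t-u_x|\le1,\qquad|u_t+u_x-R^0|\le2 .
\]
\end{lem}

\begin{proof}
Let $u,S$ be Borel functions on $\Pi$ bounded by $1$. Define $R$ by solving backward, at fixed $\xi$,
\[
\partial_tR=\Phi:=|u|^{p-1}u+g\big(\tfrac12(R+S)\big),\qquad R(\xi,0)=\varphi(\xi).
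\]
Let $\tilde R$ correspond to $(\tilde\varphi,\tilde u,\tilde S)$. Whenever $|R-\tilde R|>\sup|S-\tilde S|$, the difference of the two terms containing $g$ has the sign of $R-\tilde R$. Since we integrate backward,
\begin{equation}\label{comp}
|R-\tilde R|\le|\varphi-\tilde\varphi|+\sup|S-\tilde S|+p\eps\sup|u-\tilde u| .
\end{equation}
In particular $R$ exists in all of $\Pi$, and $|R-R^0|\le2$. Hence $|\Phi-g(R^0/2)|\le1+2m(\xi)$.

By \eqref{canc}, for small $\eps$ the map
\[
(u,S)\longmapsto\Big(\frac12\int_{-\eps}^\xi R\,d\xi',\ \frac12\int_{-\eps}^\xi\Phi\,d\xi'\Big)
\]
preserves the bound $1$. By \eqref{comp}, its Lipschitz constant for the supremum norm is $O(\eps+\int_{-\eps}^\eps m)$. So it has a fixed point. For this fixed point, $2u_\xi=R$ and $2R_\eta=\Phi$, whence $2u_\eta=S$. Thus $R=u_t+u_x$, $S=u_t-u_x$ and $\Box u=\Phi$. Finally, $R$ and $S$ are continuous along their characteristics, so they are continuous in $t$ with values in $L^2_{loc}$, by dominated convergence.
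\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For the solution given by Lemma \ref{cons}, both $u_t$ and $u_x$ equal $\frac12R^0+O(1)$. It remains to choose $\varphi$.

\emph{Step 1: Lipschitz solutions.} Suppose that $\int_1^\infty dv/g(v)<\infty$, which includes item i). Then $R^0(\cdot,t)$ is bounded for each $t<0$, whatever $\varphi$ is. Take
\[
\varphi(\xi)=|\xi|^{-\theta}\sgn\sin(|\xi|^{-j}),\qquad-1<\xi<0 .
\]
In item i) we require $0<\theta<b:=\frac1{r-1}$, and in item ii) $\theta>0$ is arbitrary. In both cases $m\in L^1_{loc}$.

As $g$ is odd, $R^0=\varrho(\xi,t)\sgn\sin(|\xi|^{-j})$, where $\varrho$ is the solution with final value $|\xi|^{-\theta}$. The backward flow is contracting. So $\varrho$, $g(\varrho/2)$ and their first derivatives are $O(|\xi|^{-n})$, with $n$ independent of $j$. The primitive of $\sgn\sin(|\xi|^{-j})$ that vanishes at $0$ is $O(|\xi|^{j+1})$. For $j>n$, an integration by parts proves \eqref{canc}. Lemma \ref{cons} then gives a locally Lipschitz solution.

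In item i), $\varrho=(|\xi|^{\theta/b}+2^{-r}|t|/b)^{-b}\asymp\min(|\xi|^{-\theta},|t|^{-b})$. At $t=-\tau$, this is comparable to $\tau^{-\theta}$ for $|x|<\tau/2$. So $\theta=\gamma$ gives the lower bound in every dimension. If $N=1$ and $\frac12<\theta<b$, then
\[
\cG(\tau)^2\asymp\frac1\tau\int_0^{2\tau}\min(\xi^{-2\theta},\tau^{-2b})\,d\xi\asymp\tau^{-2b-1+b/\theta}.
\]
The exponent $b+\frac12-\frac b{2\theta}$ takes every value in $(\frac12,b)$. This proves i).

In item ii), for any $\varphi$ we have
\begin{equation}\label{low}
|R^0(\xi,-\tau)|\ge|\varphi(\xi)|\,e^{-\tau\ell(|\varphi(\xi)|)} .
\end{equation}
For $|\xi|\asymp\tau$ the exponential tends to $1$. Thus $\cG(\tau)\ge c\tau^{-\theta}$, and we take $\theta>\gamma$.

\emph{Step 2: finite energy solutions.} Let $\ell$ be unbounded, and fix $k>2+2\gamma$. Choose a rapidly increasing sequence $v_n\ge2^n$, and put
\[
\ell_n=\ell(v_n),\qquad\tau_n=\ell_n^{-1},\qquad h_n=\ell_n^kv_n^{-2},\qquad
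\varphi=\sum_nv_n\mathbf 1_{(-\tau_n,\,-\tau_n+h_n)} .
\]
We may assume that $\ell_{n+1}\ge4\ell_n$ and $h_n\le\tau_n/2$, so the intervals are disjoint. Since $\ell_n=v_n^{o(1)}$, we have $\varphi\in L^q$ for every $q<2$. This gives $m\in L^1_{loc}$, $g(\varphi)\in L^1$ and \eqref{canc}.

Let $r_n(t)$ be the value of $R^0$ on the $n$-th interval. For large $n$, the condition $v\ell'/\ell\to0$ implies that $\ell(r_n/2)\ge\sqrt{\ell_n}$ as long as $r_n\ge v_n\ell_n^{-k}$. Therefore, for fixed $t<0$ and large $n$,
\[
r_n(t)\le v_n\max\big(\ell_n^{-k},e^{-|t|\sqrt{\ell_n}/2}\big)=v_n\ell_n^{-k}.
\]
Hence $\sum h_nr_n(t)^2\ell_n<\infty$. So Lemma \ref{cons} applies, and $u_t^2\ell(|u_t|)$ is locally integrable. At time $-\tau_n$ the $n$-th interval corresponds to $0<x<h_n$, and $r_n\ge v_n/e$ by \eqref{low}. Thus $\cG(\tau_n)^2\ge c\tau_n^{-k-1}$, as required.

\emph{Step 3: additional regularity.} Suppose that $\ell$ is not $o(\log)$. In Step 2 we can then choose $v_n$ with $\ell(\sqrt{v_n})\ge c\log v_n$. This gives
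\[
r_n(t)\le\max\big(2\sqrt{v_n},\,v_n^{1-c|t|/2}\big).
\]
So for each $t'<0$ there is $\kappa>0$ such that $R$ is bounded in $L^{2+\kappa}_x$ for $t\le t'$.

Next, $|R|+|\Phi|\le C(1+g(\varphi+3))$, which lies in $L^{3/2}_{loc}(d\xi)$. Hence $u$ and $S$ are $\frac13$-H\"older in $\xi$. Also $u$ is Lipschitz in $\eta$. The difference of the values of $\Phi$ at $(\xi,\eta)$ and $(\xi,\eta')$ is at most
\[
C\big(1+m\,g(\varphi+3)\big)|\eta-\eta'|+m\,|S(\xi,\eta)-S(\xi,\eta')| .
\]
Since $m\,g(\varphi+3)\in L^1_{loc}$, Gronwall's lemma in $\xi$ shows that $S$ is Lipschitz in $\eta$. So $u,S\in C^{1/3}(\Pi)$.

Applying \eqref{comp} to two different characteristics, we obtain
\[
|R(\xi+\zeta,t)-R(\xi,t)|\le|D_\zeta\varphi(\xi)|+C|\zeta|^{1/3},\qquad
\|D_\zeta\varphi\|_{L^1}\le2\sum_nv_nh_n^{2/3}|\zeta|^{1/3}\le C|\zeta|^{1/3}.
\]
Interpolation between $L^1$ and $L^{2+\kappa}$ bounds $\|D_\zeta R(t)\|_{L^2}$ by a constant times a positive power of $|\zeta|$, for $t\le t'$. Thus $R$ and $S$ are bounded in some $H^\sigma$, $\sigma>0$, for $t\le t'$. This is the regularity required in (B).
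\end{proof}

\end{document}
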